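\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{A short proof of the characterization of $\mu$-equicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garc\'{\i}a-Ramos proved that the notions of $\mu$-equicontinuity due to Gilman
and to Huang-Lu-Ye agree on spaces where Lebesgue's density theorem and
Vitali's covering theorem hold. We give a short proof in which the large
compact sets of equicontinuity are explicit: they are defined by lower bounds
on the measures of orbit balls. The proof needs neither a covering theorem nor
Lusin's theorem, and it shows that the Vitali hypothesis is unnecessary. The
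density hypothesis cannot be removed in general, but the resulting
characterization of $\mu$-sensitivity for ergodic measures holds without
either hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $T$ be a continuous map from a compact metric space $X$ to itself; the pair
$(X,T)$ is called a topological dynamical system (TDS). Equicontinuity asks that
orbits which start close together never drift apart. A Borel probability
measure $\mu$ lets one tolerate a small set of exceptions, and this can be done
locally or globally.

The local version comes from the work of Gilman \cite{Gilman} on cellular
automata. A point $x$ is a $\mu$-equicontinuity point if the orbit of $x$ is
followed closely by all but a small proportion of the points near $x$. The
global version is due to Huang-Lu-Ye \cite{HLY}, who call a system
$\mu$-equicontinuous if it is equicontinuous on compact sets of measure
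arbitrarily close to one.

Garc\'{\i}a-Ramos \cite[Theorem 9]{GR} compared the two. He showed that
$\mu$-equicontinuity amounts to separability of the orbit metric on a set of
full measure, that under Lebesgue's density theorem it makes almost every point
a $\mu$-equicontinuity point, and that the converse holds under Vitali's
covering theorem. The work lies in producing the compact sets, and it is done
twice. Starting from separability, they come from a version of Lusin's theorem
for maps into metric spaces. Starting from $\mu$-equicontinuity points, they
come from Fubini's theorem, a Vitali covering at each scale, and inner
regularity.

We replace both constructions by one observation (Lemma \ref{key}): for any
positive numbers $c_{1},c_{2},\ldots$, the set
\[
\left\{ x\in X:\text{the orbit ball of radius }1/m\text{ at }x\text{ has
measure}\geq c_{m}\text{ for all }m\right\}
\]
is already compact, and $T$ is equicontinuous on it. This yields the whole
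theorem, without the Vitali hypothesis (Theorem \ref{main}). The only measure
theory in the proof is countable additivity.

Balls of positive measure have been used for related purposes. In the theory of
admissible metrics, Vershik \cite[Proposition 1]{V} and Zatitskiy-Petrov
\cite[Lemma 1]{ZP} showed that a metric is separable on a set of full measure
exactly when the balls around almost every point have positive measure; the
proof in \cite{ZP} uses Zorn's lemma. In \cite{GR2} that argument, followed by
Lusin's theorem, is applied to the Besicovitch pseudometric of an ergodic
system. The same two steps could be used to remove the Vitali hypothesis; our
lemma makes both of them unnecessary. What it uses instead is that orbit balls
are closed. This fact is also exploited by Huang-Li-Thouvenot-Xu-Ye
\cite[Theorems 3.1 and 4.1]{HLTXY}, who obtain sets of equicontinuity from
bounded complexity by taking Hausdorff limits of spanning sets. The two easy
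implications that start from $\mu$-equicontinuity are proved here as in
\cite{GR}.

Section 2 contains the definitions and the complete proof, which applies
unchanged to semigroup actions (Remark \ref{semigroup}). In Section 3 we apply
the same lemma to $\mu$-sensitivity.

\section{Equicontinuity and orbit balls}

We fix a TDS $(X,T)$ with metric $d$, and a Borel probability measure $\mu$ on
$X$. No invariance is assumed in this section. For
$n\in\mathbb{N}=\{1,2,\ldots\}$ we write $B_{n}(x):=\{y:d(x,y)\leq1/n\}$.
Topological terms refer to $d$ unless another metric is named.

\subsection{Equicontinuity}

\begin{definition}
The \textbf{orbit metric} and the \textbf{orbit balls} are given by
\[
d_{o}(x,y):=\sup_{i\geq0}d(T^{i}x,T^{i}y),\qquad
B_{m}^{o}(x):=\{y:d_{o}(x,y)\leq1/m\}.
\]
For $M\subset X$, we call $T|_{M}$ \textbf{equicontinuous} if, whenever
$x\in M$ and $m\in\mathbb{N}$, the inclusion
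$B_{n}(x)\cap M\subset B_{m}^{o}(x)$ holds for all large $n$. Equivalently,
$x_{k}\rightarrow x$ in $M$ implies $d_{o}(x_{k},x)\rightarrow0$.
\end{definition}

Each orbit ball is closed, being the intersection of the closed sets
$T^{-i}B_{m}(T^{i}x)$.

\subsection{$\mu$-Equicontinuity}

\begin{definition}
[\cite{Gilman}, \cite{GR}]We call $x$ a $\mu$\textbf{-equicontinuity point} if
for each $m\in\mathbb{N}$ the quotients
\begin{equation}
\frac{\mu(B_{m}^{o}(x)\cap B_{n}(x))}{\mu(B_{n}(x))} \label{quot}
\end{equation}
are defined and tend to $1$ as $n\rightarrow\infty$.
\end{definition}

\begin{definition}
[\cite{HLY}]The system is $\mu$\textbf{-equicontinuous} if, given
$\varepsilon>0$, one can find a compact $M\subset X$ with
$\mu(M)>1-\varepsilon$ and $T|_{M}$ equicontinuous.
\end{definition}

\begin{definition}
A point $x$ is a \textbf{density point} of a Borel set $A$ if
$\mu(A\cap B_{n}(x))/\mu(B_{n}(x))\rightarrow1$. \textbf{Lebesgue's density
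theorem} holds for $(X,\mu)$ if almost every point of each Borel set is a
density point of that set.
\end{definition}

We can now state the theorem; its proof occupies the next subsection. In
\cite{GR} property 4) does not appear, and $2)\Rightarrow1)$ carries the Vitali
hypothesis.

\begin{theorem}
\label{main}For a TDS $(X,T)$ with a Borel probability measure $\mu$, consider
these statements.

1) $(X,T)$ is $\mu$-equicontinuous.

2) The $\mu$-equicontinuity points have full measure.

3) Some $X^{\prime}\subset X$ of full measure is separable for $d_{o}$.

4) For almost every $x$ we have $\mu(B_{m}^{o}(x))>0$ for all $m\in\mathbb{N}$.

\noindent Then 1), 3) and 4) are equivalent, and they follow from 2). If
Lebesgue's density theorem holds for $(X,\mu)$, then all four are equivalent.
\end{theorem}

\subsection{Orbit balls of positive measure}

For $m\in\mathbb{N}$ and $c>0$ put
\[
K_{m}(c):=\{x\in X:\mu(B_{m}^{o}(x))\geq c\}.
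\]
The first conclusion below is the familiar upper semicontinuity of the measure
of a closed ball. The point is that the same estimate gives the second.

\begin{lemma}
\label{key}If $x_{k}\in K_{m}(c)$ and $x_{k}\rightarrow x$, then
$x\in K_{m}(c)$, and $d_{o}(x_{k},x)\leq2/m$ for all large $k$.
\end{lemma}

\begin{proof}
If $y\in B_{m}^{o}(x_{j})$ for infinitely many $j$, then the closed set
$B_{m}^{o}(y)$ contains these $x_{j}$ and hence $x$; that is,
$y\in B_{m}^{o}(x)$. So the sets
$E_{k}:=\bigcup_{j\geq k}B_{m}^{o}(x_{j})\setminus B_{m}^{o}(x)$ decrease to
$\emptyset$, and
\[
\mu(B_{m}^{o}(x_{k})\cap B_{m}^{o}(x))\geq c-\mu(E_{k})\longrightarrow c.
\]
Hence $\mu(B_{m}^{o}(x))\geq c$. Since $c>0$, the two balls meet for all large
$k$, and then $d_{o}(x_{k},x)\leq2/m$.
\end{proof}

\bigskip

\begin{proof}
[Proof of Theorem \ref{main}]

$4)\Rightarrow1)$ Let $\varepsilon>0$. By the lemma the sets $K_{m}(c)$ are
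closed, and by 4) the increasing union $\bigcup_{j}K_{m}(1/j)$ has measure one
for each $m$. Choose $c_{m}>0$ with $\mu(K_{m}(c_{m}))>1-\varepsilon/2^{m}$.
Then $M:=\bigcap_{m}K_{m}(c_{m})$ is compact and $\mu(M)>1-\varepsilon$. If
$x_{k}\rightarrow x$ in $M$, the lemma applies for every $m$, so
$d_{o}(x_{k},x)\rightarrow0$.

\medskip

$1)\Rightarrow3)$ Take compact sets $M_{j}$ with $\mu(M_{j})\rightarrow1$ and
$T|_{M_{j}}$ equicontinuous. A countable dense subset of $M_{j}$ is also
$d_{o}$-dense in $M_{j}$, so we may take $X^{\prime}=\bigcup_{j}M_{j}$.

\medskip

$3)\Rightarrow4)$ Fix $m$. Countably many balls $B_{2m}^{o}(z)$ cover
$X^{\prime}$, so almost every $x$ lies in one that has positive measure. That
ball is contained in $B_{m}^{o}(x)$.

\medskip

$2)\Rightarrow4)$ If $\mu(B_{m}^{o}(x))=0$, then (\ref{quot}) cannot tend to
$1$.

\medskip

$1)\Rightarrow2)$, assuming Lebesgue's density theorem. With $M_{j}$ as above,
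almost every $x$ belongs to some $M_{j}$ and is a density point of it. For each
$m$ and all large $n$ we have $M_{j}\cap B_{n}(x)\subset B_{m}^{o}(x)$. Thus
(\ref{quot}) is at least $\mu(M_{j}\cap B_{n}(x))/\mu(B_{n}(x))$, which tends
to $1$.
\end{proof}

\begin{remark}
\label{semigroup}All we used about $d_{o}$ is that it is a pseudometric whose
balls $B_{m}^{o}(x)$ are closed in $X$. This is true of
$\sup_{i\in\mathbb{G}}d(T^{i}x,T^{i}y)$ for any family
$\{T^{i}\}_{i\in\mathbb{G}}$ of continuous maps, countable or not. So the proof
covers continuous actions of arbitrary semigroups, the full generality claimed
for the theorem in \cite{GR}. The auxiliary result on arbitrary maps into metric
spaces \cite[Theorem 16]{GR} is neither used nor reproved.
\end{remark}

The remaining hypothesis of Theorem \ref{main} cannot be omitted. It is well
known that the density theorem can fail (see the discussion in
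\cite[Section 2.2]{GR}). We take a space of a standard kind where it does, and
add a map that detects the failure.

\begin{example}
Let $Z=\prod_{k\geq1}\{0,\ldots,2^{k+1}-1\}$, and let $\nu$ be the product of
the uniform measures. View each factor as a star graph with centre $0$ and path
metric $\rho$, and put $d_{Z}(z,w)=\max_{k}4^{-k}\rho(z_{k},w_{k})$. The closed
set $A=\{z:z_{k}\neq0\text{ for all }k\}$ has $\nu(A)\geq1/2$. For $z\in A$,
the closed ball of radius $4^{-k}$ at $z$ consists of the $w$ with
$w_{j}=z_{j}$ for $j<k$ and $w_{k}\in\{0,z_{k}\}$. At most half of its measure
lies in $A$.

Give $X=Z\times[0,1]$ the maximum metric, and set $\mu=\nu\times\delta_{0}$ and
\[
T(z,t)=(z,\min\{1,t+d_{Z}(z,A)\}).
\]
The function $d_{Z}(\cdot,A)$ has countably many level sets $L$, and $d_{o}=d$
on each $L\times\{0\}$, so 3) holds. However, $d_{o}((z,0),(w,0))=1$ when
$z\in A$ and $w\notin A$. At every point of $A\times\{0\}$, therefore,
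(\ref{quot}) is at most $1/2$ for $m=2$ and $n=4^{k}$, and 2) fails.
\end{example}

\section{Invariant measures and $\mu$-sensitivity}

We now take $\mu$ to be \textbf{ergodic}: it is $T$-invariant, and each Borel
set $K$ with $K\subset T^{-1}K$ has measure $0$ or $1$.

\begin{definition}
[\cite{CJ}, \cite{HLY}]Let $S(\varepsilon)$ be the set of pairs $(x,y)$ with
$d(T^{i}x,T^{i}y)\geq\varepsilon$ for some $i>0$. The system is
$\mu$\textbf{-sensitive} if $(\mu\times\mu)(S(\varepsilon))=1$ for some
$\varepsilon>0$.
\end{definition}

In \cite{GR} the next result is deduced, under both the Vitali and the density
hypotheses, from a dichotomy of Huang-Lu-Ye. Lemma \ref{key} gives it directly.
Along the way we recover the result of \cite{HLY} that an ergodic system which
is not $\mu$-sensitive is equicontinuous on the support of $\mu$. Ergodicity is
applied to the measures of balls in the same way as in \cite{GR2}.

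\begin{theorem}
A TDS with an ergodic measure $\mu$ is $\mu$-sensitive if and only if it has no
$\mu$-equicontinuity point.
\end{theorem}

\begin{proof}
If $x$ is a $\mu$-equicontinuity point, then $B_{m}^{o}(x)\times B_{m}^{o}(x)$
has positive measure for every $m$. It misses $S(\varepsilon)$ once
$2/m<\varepsilon$, so the system is not $\mu$-sensitive.

Conversely, suppose the system is not $\mu$-sensitive, and fix $m$. The
complement of $S(1/(2m))$ has positive measure, so by Fubini's theorem its
section at some point $z$ does too. This section lies in
$T^{-1}B_{2m}^{o}(Tz)$, whence $c_{m}:=\mu(B_{2m}^{o}(Tz))>0$. By the triangle
inequality $K_{m}(c_{m})$ contains $B_{2m}^{o}(Tz)$. Since
$B_{m}^{o}(x)\subset T^{-1}B_{m}^{o}(Tx)$ and $\mu$ is invariant, $T$ maps
$K_{m}(c_{m})$ into itself. Ergodicity now gives $\mu(K_{m}(c_{m}))=1$.

Thus $M:=\bigcap_{m}K_{m}(c_{m})$ has measure one. By Lemma \ref{key} it is
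closed, so it contains the support of $\mu$, and $T|_{M}$ is equicontinuous.
Hence for every $x$ in the support and every $m$, the quotient (\ref{quot})
equals $1$ for all large $n$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CJ}B. Cadre and P. Jacob. On pairwise sensitivity. \emph{J. Math.
Anal. Appl.} 309 (2005), 375--382.

\bibitem{GR}F. Garc\'{\i}a-Ramos. A characterization of $\mu$-equicontinuity
for topological dynamical systems. \emph{Proc. Amer. Math. Soc.} 145 (2017),
3357--3368. Numbering follows arXiv:1309.0467.

\bibitem{GR2}F. Garc\'{\i}a-Ramos. Weak forms of topological and measure
theoretical equicontinuity: relationships with discrete spectrum and sequence
entropy. \emph{Ergodic Theory Dynam. Systems} 37 (2017), 1211--1237.
arXiv:1402.7327.

\bibitem{Gilman}R. H. Gilman. Classes of linear automata. \emph{Ergodic Theory
Dynam. Systems} 7 (1987), 105--118.

\bibitem{HLTXY}W. Huang, J. Li, J.-P. Thouvenot, L. Xu and X. Ye. Bounded
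complexity, mean equicontinuity and discrete spectrum. \emph{Ergodic Theory
Dynam. Systems} 41 (2021), 494--533. arXiv:1806.02980.

\bibitem{HLY}W. Huang, P. Lu and X. Ye. Measure-theoretical sensitivity and
equicontinuity. \emph{Israel J. Math.} 183 (2011), 233--283.

\bibitem{V}A. M. Vershik. Scaling entropy and automorphisms with purely point
spectrum. arXiv:1008.4946.

\bibitem{ZP}P. B. Zatitskiy and F. V. Petrov. Correction of metrics.
arXiv:1112.2380.

\end{thebibliography}

\end{document}
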